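\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Sieved Jacobi bispectrality from the recurrence]
{Bispectrality of the sieved Jacobi polynomials from the Szeg\H{o} recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Vinet and Zhedanov that the CMV Laurent
polynomials of the sieved Jacobi family are eigenfunctions of a first order Dunkl
type operator. It is an induction along the Szeg\H{o} recurrence, based on one
identity for divided differences. It uses neither the orthogonality measure nor any
property of the ordinary Jacobi polynomials, and it is the same for every order of
sieving. The second order equations for the sieved Jacobi polynomials of both kinds
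on the real line follow, together with the explicit form of their operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

The purpose of this paper is to derive the eigenvalue equations of the sieved Jacobi
polynomials directly from the recurrence relation that defines them.

Sieved polynomials go back to Al-Salam, Allaway and Askey \cite{AAA}, who treated the
ultraspherical case. The Jacobi case is due to Askey \cite{Askey} and Badkov
\cite{Badkov}, and the sieving of orthogonal polynomials on the unit circle (OPUC) was
studied by Ismail and Li \cite{IL}. Vinet and Zhedanov \cite{VZ} discovered that the
sieved Jacobi polynomials are bispectral. For sieving of order $N$, they found a first
order operator $L$, containing $N$ reflections, that is diagonal on the CMV Laurent
polynomials. A quadratic polynomial $H$ in $L$ then gives the eigenvalue equations on
the real line.

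The only proof of this theorem that we have found in the literature is that of
\cite{VZ}, given again in \cite{VZ_Askey}. It starts from the case $N=1$, obtained in
\cite{VZ_CMV} from Szeg\H{o}'s identification of the associated polynomials on the line
and from the differentiation formula and the differential equation of the Jacobi
polynomials. (For $N=1$, $L$ is essentially Cherednik's operator of type $BC_1$; see
\cite{KB}.) The sieved Laurent polynomials are next expressed through the unsieved
ones, by a result of \cite{IL}, in six cases governed by the parities of three
integers. The equation is then verified case by case, with sums over roots of unity
evaluated by residues; one case is written out. The explicit form of $H$ requires
further sums to vanish, and this is reported as the outcome of a calculation.

All these steps can be avoided. The Szeg\H{o} recurrence produces each Laurent
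polynomial from the preceding one by applying a reflection minus a constant. The
anticommutator of $L$ with this reflection is found in three lines, and it shows that
the operation takes one eigenfunction to the next. The case $N=1$ is proved along with
the others. The sums that occur in $H$ need not be computed, because the first $N$
eigenvalue equations determine them. In this way we obtain Propositions 1, 3, 4, 6 and
7 of \cite{VZ} from the definitions alone, for all values of the parameters.

The ingredients have precedents. Building eigenfunctions from the constant $1$ by means
of reflections corrected by scalars is the intertwiner method of Knop and Sahi \cite{KS}
and Cherednik \cite{Cher}; see also \cite{Opdam} and, in rank one, \cite{NS}. The closest
earlier argument is in \cite[Section 7]{VZ_CMV}. There, for $N=1$, the operator is
assumed to be diagonal and the Verblunsky parameters are computed from anticommutation
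relations. Our induction runs that computation backwards, for any $N$. Anticommutation
relations for general $N$ are listed in \cite[Section 5]{VZ}, but they come after the
eigenvalue equation and play no part in its proof; we prove the two that we use.
Finally, we write $L$ as a weighted sum over the $2N$-th roots of unity, which is the
form of Dunkl's operators for dihedral groups \cite{D89,D07}. The link between these
groups and the sieved ultraspherical polynomials is described by Xu \cite{Xu}.

Section \ref{sect:2} puts the Szeg\H{o} recurrence in reflection form. Section
\ref{sect:3} introduces the sieved Jacobi OPUC and the operator $L$. The eigenvalue
equation is proved on the circle in Section \ref{sect:4} and carried to the real line in
Section \ref{sect:5}. Section \ref{sect:6} records the ultraspherical case, and Section
\ref{sect:7} concludes.

\section{OPUC, reflections and the Szeg\H{o} map}\label{sect:2}

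Given real Verblunsky parameters $a_n$, the monic polynomials $\Phi_n$ are generated by
\cite{Simon}
\begin{equation}\label{rec}
\Phi_0(z)=1,\qquad \Phi_{n+1}(z)=z\Phi_n(z)-a_nz^n\Phi_n(1/z),
\end{equation}
and their CMV Laurent polynomials are
\begin{equation}
\psi_{2n}(z)=z^n\Phi_{2n}(1/z),\qquad \psi_{2n+1}(z)=z^{-n}\Phi_{2n+1}(z).
\end{equation}
All operators below act on rational functions of $z$. Define two reflections by
\begin{equation}
S_\epsilon f(z)=z^\epsilon f(1/z),\qquad \epsilon=0,1.
\end{equation}
For even $n$, multiply \eqref{rec} by $z^{-n/2}$. For odd $n$, replace $z$ by $1/z$ in
\eqref{rec} and multiply by $z^{(n+1)/2}$. The result is
\begin{equation}\label{step}
\psi_0=1,\qquad \psi_{n+1}=S_{\epsilon_n}\psi_n-a_n\psi_n,\qquad
\epsilon_n=\begin{cases}1,& n\text{ even},\\ 0,& n\text{ odd}.\end{cases}
\end{equation}

Put $\phi(z)=z-1/z$. The Szeg\H{o} map \cite{Szego} defines monic polynomials $P_n$ and
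$Q_n$ in $x=z+1/z$ by $P_0=1$ and, for $n\ge1$,
\begin{equation}\label{PQ}
\begin{aligned}
P_n&=\psi_{2n-1}+S_0\psi_{2n-1}=(1+a_{2n-1})\psi_{2n-1}+\psi_{2n},\\
\phi\,Q_{n-1}&=\psi_{2n-1}-S_0\psi_{2n-1}=(1-a_{2n-1})\psi_{2n-1}-\psi_{2n}.
\end{aligned}
\end{equation}
In each line the second equality comes from \eqref{step}.

\section{Sieved Jacobi OPUC and their Dunkl operator}\label{sect:3}

Fix an integer $N\ge1$ and real numbers $\alpha,\beta$ with
$\alpha+\beta\ne-2,-3,\dots$, and set
\[
c=N(\alpha+\beta+1).
\]
The sieved Jacobi OPUC have the Verblunsky parameters
\begin{equation}\label{an}
a_{Nk-1}=-\frac{\alpha+\frac12+(-1)^k(\beta+\frac12)}{k+\alpha+\beta+1}\quad(k\ge1),
\qquad a_n=0\quad\text{if }N\nmid n+1.
\end{equation}
The corresponding $P_n$ and $Q_n$ are the sieved Jacobi polynomials of the first and
second kind. The dependence on $N$ is left out of the notation.

Let $q$ be a primitive $N$-th root of unity and let $R_kf(z)=f(q^k/z)$. The operator
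found in \cite{VZ} is
\begin{equation}\label{L}
L=z\partial_z+\sum_{k=0}^{N-1}A_k(z)(R_k-\I),
\end{equation}
where
\begin{equation}\label{A}
A_k(z)=\begin{cases}
\dfrac{\bigl(\alpha+\beta+1+(-1)^k(\alpha-\beta)\bigr)z^2}{q^k-z^2},& N\text{ even},\\[3mm]
\dfrac{(\alpha+\beta+1)z^2+\rho_k(\alpha-\beta)z}{q^k-z^2},& N\text{ odd},
\end{cases}
\end{equation}
with $\rho_k=q^{k/2}$ for even $k$ and $\rho_k=q^{(k-N)/2}$ for odd $k$.

We first remove the case distinctions from \eqref{an} and \eqref{A}. From now on $\zeta$
runs over the $2N$-th roots of unity, which carry the weights
\begin{equation}
\kappa_\zeta=\kappa_{1/\zeta}=
\begin{cases}\alpha+\frac12,&\zeta^N=1,\\ \beta+\frac12,&\zeta^N=-1.\end{cases}
\end{equation}
The sum of $\zeta^r$ over the solutions of $\zeta^N=\pm1$ is $N(\pm1)^k$ if $r=Nk$, and
is zero if $N\nmid r$. Hence $\sum_\zeta\kappa_\zeta=c$, and \eqref{an} gives
\begin{equation}\label{mom}
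\sum_\zeta\kappa_\zeta\,\zeta^{\pm(n+1)}=-(n+1+c)\,a_n,\qquad n\ge0.
\end{equation}

As for the operator, we have
\begin{equation}\label{LD}
L=z\partial_z+\sum_\zeta\kappa_\zeta\Delta_\zeta,\qquad
\Delta_\zeta f(z)=\frac{z}{z-\zeta}\bigl(f(z)-f(\zeta^2/z)\bigr).
\end{equation}
Indeed, the two square roots $\pm\zeta$ of $q^k$ contribute
\[
\kappa_\zeta\Delta_\zeta+\kappa_{-\zeta}\Delta_{-\zeta}
=\frac{(\kappa_\zeta+\kappa_{-\zeta})z^2+(\kappa_\zeta-\kappa_{-\zeta})\zeta z}{q^k-z^2}
\,(R_k-\I).
\]
For even $N$ we have $(\pm\zeta)^N=(-1)^k$. For odd $N$ we may take $\zeta=\rho_k$, and
then $(\pm\zeta)^N=\pm1$. In both cases the fraction is $A_k(z)$.

\section{Algebraic relations and the eigenvalue equation on the circle}\label{sect:4}

\begin{pr}\label{pr:acm}
For $\epsilon=0,1$ and every $f$,
\begin{equation}\label{acm}
(LS_\epsilon+S_\epsilon L)f(z)=(c+\epsilon)S_\epsilon f(z)
-\sum_\zeta\kappa_\zeta(-\zeta)^\epsilon f(z/\zeta^2).
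\end{equation}
\end{pr}

\begin{proof}
By the definitions,
\begin{align*}
(z-\zeta)\,\Delta_\zeta S_\epsilon f(z)
 &=z\,S_\epsilon f(z)-\zeta^{2\epsilon}z^{1-\epsilon}f(z/\zeta^2),\\
(z-\zeta)\,S_\epsilon\Delta_{1/\zeta}f(z)
 &=-\zeta\,S_\epsilon f(z)+\zeta z^{\epsilon}f(z/\zeta^2).
\end{align*}
Adding and dividing by $z-\zeta$, we get, for $\epsilon=0,1$,
\[
(\Delta_\zeta S_\epsilon+S_\epsilon\Delta_{1/\zeta})f(z)
=S_\epsilon f(z)-(-\zeta)^\epsilon f(z/\zeta^2).
\]
Sum this with the weights $\kappa_\zeta=\kappa_{1/\zeta}$, and add the identity
$(z\partial_z)S_\epsilon+S_\epsilon(z\partial_z)=\epsilon S_\epsilon$.
\end{proof}

We come to the main theorem, \cite[Proposition 1]{VZ}.

\begin{pr}\label{pr:main}
The CMV Laurent polynomials of the sieved Jacobi OPUC satisfy, for all $n\ge0$,
\begin{equation}\label{eig}
L\psi_n=\lambda_n\psi_n,\qquad
\lambda_n=\begin{cases}-n/2,& n\text{ even},\\ (n+1)/2+c,& n\text{ odd}.\end{cases}
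\end{equation}
\end{pr}

\begin{proof}
Let $d_n=-n/2$ for even $n$ and $d_n=(n+1)/2$ for odd $n$. Then
\begin{align}
d_{n+1}+d_n&=\epsilon_n, & d_{n+1}-d_n&=(-1)^n(n+1),\label{dd}\\
\lambda_{n+1}+\lambda_n&=c+\epsilon_n, &
\lambda_{n+1}-\lambda_n&=(-1)^n(n+1+c).\label{ll}
\end{align}
We show by induction that $L\psi_n=\lambda_n\psi_n$ and that all exponents of $z$ in
$\psi_n$ are congruent to $d_n$ modulo $N$. Both claims hold for $\psi_0=1$. Assume them
for $\psi_n$, and write $\epsilon=\epsilon_n$.

The exponents in $S_\epsilon\psi_n$ are congruent to $\epsilon-d_n=d_{n+1}$. So are those
in $a_n\psi_n$, because $a_n\ne0$ forces $N\mid n+1$ and hence $d_n\equiv d_{n+1}$. By
\eqref{step}, the claim about exponents holds for $\psi_{n+1}$.

Now take $f=\psi_n$ in \eqref{acm}. Since $\zeta^2$ is an $N$-th root of unity,
$\psi_n(z/\zeta^2)=\zeta^{-2d_n}\psi_n(z)$. Also $\epsilon-2d_n=(-1)^n(n+1)$ by
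\eqref{dd}. By \eqref{mom} and \eqref{ll}, the last term of \eqref{acm} is therefore
$\psi_n$ multiplied by
\[
(-1)^n\sum_\zeta\kappa_\zeta\,\zeta^{\epsilon-2d_n}
=-(-1)^n(n+1+c)\,a_n=(\lambda_n-\lambda_{n+1})\,a_n.
\]
As $c+\epsilon-\lambda_n=\lambda_{n+1}$, relation \eqref{acm} becomes
\[
LS_\epsilon\psi_n=\lambda_{n+1}S_\epsilon\psi_n+(\lambda_n-\lambda_{n+1})\,a_n\psi_n.
\]
Subtracting $L(a_n\psi_n)=\lambda_na_n\psi_n$ and using \eqref{step}, we obtain
$L\psi_{n+1}=\lambda_{n+1}\psi_{n+1}$.
\end{proof}

\begin{remark}
Another standard way to diagonalize such an operator is to combine triangularity with
symmetry. That requires identifying the measure, and an integration by parts that needs
extra care when $\min(\alpha,\beta)<-1/2$. Here symmetry is a consequence. For
$\alpha,\beta>-1$ the $\psi_n$ are an orthogonal basis of the Laurent polynomials and the
$\lambda_n$ are real, so $L$ is symmetric on that space (compare
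\cite[Proposition 2]{VZ}).
\end{remark}

\section{Eigenvalue equations on the real line}\label{sect:5}

As in \cite{VZ}, put
\begin{equation}
H=L^2-cL,\qquad \tilde H=\phi^{-1}H\phi,\qquad \Lambda_n=n(n+c).
\end{equation}
Since $\lambda_{2n}=-n$ and $\lambda_{2n-1}=n+c$, the operator $H$ has the same eigenvalue
$\Lambda_n$ on $\psi_{2n}$ and $\psi_{2n-1}$. With \eqref{PQ}, this gives the following.

\begin{pr}\label{pr:line}
The sieved Jacobi polynomials of the first and second kind satisfy, for all $n\ge0$,
\begin{equation}
HP_n=\Lambda_nP_n,\qquad \tilde HQ_n=\Lambda_{n+1}Q_n.
\end{equation}
\end{pr}

It remains to make these operators explicit. Let $T_kf(z)=f(q^kz)$.

\begin{pr}\label{pr:H}
We have
\begin{equation}\label{H}
H=z^2\partial_z^2+C(z)\partial_z+\sum_{k=0}^{N-1}zA_k'(z)(R_k-\I),
\end{equation}
where
\begin{equation}\label{C}
C(z)=z\left(1+c+\frac{2c+2N(\alpha-\beta)z^N}{z^{2N}-1}\right).
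\end{equation}
On functions with $f(1/z)=f(z)$, one may replace $R_k$ by $T_{-k}$ and omit the term $k=0$.
\end{pr}

\begin{proof}
Write $L=X+W$, where $X=z\partial_z+B$, $W=\sum_kA_kR_k$ and
\[
B(z)=-\sum_kA_k(z)=\sum_\zeta\frac{\kappa_\zeta z}{z-\zeta}
=\frac{N(\alpha+\frac12)z^N}{z^N-1}+\frac{N(\beta+\frac12)z^N}{z^N+1}.
\]
The last equality is logarithmic differentiation of $z^N\mp1$. It shows that
$B(q^k/z)=c-B(z)$, so that $R_kX=(c-X)R_k$. Consequently
\begin{equation}\label{XW}
XW+WX-cW=\sum_k(XA_k-A_kX)R_k=\sum_kzA_k'R_k.
\end{equation}
Direct expansion gives
\begin{equation}\label{XX}
X^2-cX=z^2\partial_z^2+z(1+2B-c)\partial_z+zB'-B(c-B).
\end{equation}
We claim that
\begin{equation}\label{WW}
W^2=B(c-B).
\end{equation}
For $0\le n<N$ we have $\psi_n=z^{d_n}$, because $a_j=0$ for $j<N-1$. For these $n$,
Proposition \ref{pr:main} says that $W\psi_n=(\lambda_n-d_n-B)\psi_n$, which is either
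$-B\psi_n$ or $(c-B)\psi_n$. If $h(z)$ is a rational function of $z^N$, then
$W(hf)=h(1/z)\,Wf$. Since $B(1/z)=c-B(z)$, in either case
\[
W^2(h\psi_n)=B(c-B)\,h\psi_n.
\]
The exponents $d_0,\dots,d_{N-1}=0,1,-1,2,\dots$ form a set of $N$ consecutive integers, so
every rational function is a sum of such products $h\psi_n$. This proves \eqref{WW}.

The sum of \eqref{XW}, \eqref{XX} and \eqref{WW} is \eqref{H}, since $B'=-\sum_kA_k'$ and
$z(1+2B-c)=C$. Finally, if $f(1/z)=f(z)$, then $f(q^k/z)=f(q^{-k}z)$.
\end{proof}

For the polynomials of the second kind, put $\hat H=\tilde H-\Lambda_1\I$.

\begin{pr}\label{pr:Q}
We have $\hat HQ_n=n(n+c+2)Q_n$ and
\begin{equation}\label{hatH}
\hat H=z^2\partial_z^2+\left(C(z)+\frac{2z(z^2+1)}{z^2-1}\right)\partial_z
+\sum_{k=0}^{N-1}\frac{q^{2k}-z^2}{q^k(z^2-1)}\,zA_k'(z)(R_k-\I).
\end{equation}
On functions with $f(1/z)=f(z)$, one may again replace $R_k$ by $T_{-k}$ and omit the term
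$k=0$.
\end{pr}

\begin{proof}
The eigenvalue is $\Lambda_{n+1}-\Lambda_1$. Conjugating \eqref{H} by $\phi$ adds
$2z^2\phi'/\phi$ to the coefficient of $\partial_z$ and multiplies the coefficient of $R_k$
by $\phi(q^k/z)/\phi(z)$. The two sides of \eqref{hatH} thus differ by a multiplication
operator. It is zero, because both sides annihilate $Q_0=1$. The last assertion follows as
before.
\end{proof}

\section{A special case: the sieved ultraspherical polynomials}\label{sect:6}

For $\beta=\alpha$, the $P_n$ and $Q_n$ are the sieved ultraspherical polynomials of
\cite{AAA}. In this case $c=N(2\alpha+1)$ and $A_k(z)=(2\alpha+1)z^2/(q^k-z^2)$ for every
$N$, so that
\begin{equation}
zA_k'(z)=\frac{2(2\alpha+1)q^kz^2}{(q^k-z^2)^2},\qquad
C(z)=z\left(1+N(2\alpha+1)\,\frac{z^{2N}+1}{z^{2N}-1}\right).
\end{equation}
With these coefficients in \eqref{H} and \eqref{hatH}, we get
\begin{equation}
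HP_n=n\bigl(n+N(2\alpha+1)\bigr)P_n,\qquad
\hat HQ_n=n\bigl(n+N(2\alpha+1)+2\bigr)Q_n,
\end{equation}
which are Propositions 6 and 7 of \cite{VZ}.

\section{Conclusion}\label{sect:7}

The bispectrality of the sieved Jacobi polynomials comes down to two facts. The
anticommutators of $L$ with the two CMV reflections contain weighted sums of rotations,
which act on $\psi_n$ through the moments of the weights $\kappa_\zeta$. By \eqref{mom},
these moments are, up to sign, the Verblunsky parameters multiplied by the differences of
consecutive eigenvalues. Each step of the Szeg\H{o} recurrence therefore takes one
eigenfunction of $L$ to the next, and the equations on the real line follow by forming
$L^2-cL$.

\end{document}
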